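\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\HL}{\mathrm{H}_{\mm}}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof of a criterion for constant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cid-Ruiz and Ramkumar proved that a flat degeneration of homogeneous ideals
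preserves the Hilbert functions of local cohomology whenever there is no non-zero
map of degree zero from a local cohomology module of the special fiber to the
next one. We deduce their theorem from a single long exact sequence and an
elementary lemma on the kernel and the cokernel of multiplication by the
parameter. The proof uses neither infinitesimal deformations nor fiber-full
modules.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{LOCAL}, Cid-Ruiz and Ramkumar studied the deformation theory of the
\emph{fiber-full scheme}, and from it they derived a criterion for local
cohomology to be preserved in a degeneration. This note gives a direct proof of
that criterion. We first recall the problem that it addresses.

Fix a field $\kk$ and a standard graded polynomial ring $R=\kk[x_0,\ldots,x_r]$.
Put $\mm=(x_0,\ldots,x_r)$ and $S=R[t]$, where $\deg(t)=0$.

\begin{question}
Suppose that a one-parameter flat family of homogeneous ideals $\II\subset S$
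degenerates $I_1\subset R$ to $I_0\subset R$. Which properties of $I_0$ force
$\HL^i(R/I_0)$ and $\HL^i(R/I_1)$ to have the same Hilbert function for every $i$?
\end{question}

When these Hilbert functions agree, $\II$ is said to have \emph{constant
cohomology}. By a theorem of Conca and Varbaro \cite{CV}, this holds for a
Gr\"obner degeneration to a squarefree monomial ideal. The main theorem of
\cite{LOCAL} gives a different sufficient condition.

\begin{headthm}[{\cite[Theorem A]{LOCAL}; Theorem~\ref{thm_main} below}]
\label{thmA}
A one-parameter flat family of homogeneous ideals $\II\subset S$ has constant
cohomology as soon as its special fiber $I_0$ satisfies
\[
\Big[\Hom_R\big(\HL^{i-1}(R/I_0),\,\HL^{i}(R/I_0)\big)\Big]_0=0
\quad\text{for all } 1\le i\le r.
\]
\end{headthm}

Our proof exhibits the map that the hypothesis forbids. Cohomology can only jump
if, for some $i$, multiplication by $t$ on $H=\HL^i(S/\II)$ has a kernel
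$K\neq0$. Take the largest $n$ such that $K\subseteq t^nH$. Then the composition
\begin{equation}
\label{eq_map}
\HL^{i-1}(R/I_0)\;\twoheadrightarrow\;K\;\longrightarrow\;t^nH/t^{n+1}H
\;\cong\;H/tH\;\hookrightarrow\;\HL^i(R/I_0)
\end{equation}
is non-zero. The outer maps come from the long exact sequence of multiplication
by $t$ on $S/\II$, and the isomorphism is division by $t^n$.

\medskip

The original proof has two stages. The first shows by induction on $q$ that the
thickenings $S/(\II+t^qS)$ have flat local cohomology over $\kk[t]/(t^q)$. It uses
a base change lemma, a surjectivity test for flatness, and an extension of the
tangent space computation to higher order \cite[Lemmas 4.5 and 4.6, Theorem 4.7,
Proposition 5.2]{LOCAL}. The second stage passes from the thickenings to the
general fiber, by means of Cid-Ruiz's local freeness criterion and base change
theorem for fiber-full modules \cite[Theorem A]{CR}. (Over $\kk[t]$, a criterion
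of this kind is due to Varbaro; see \cite{YU} for an account and an extension.)

The closest earlier argument that we know is the proof of
\cite[Theorem 6.2]{LOCAL}, which also applies the hypothesis of
Theorem~\ref{thmA} to connecting homomorphisms. It shortens the first stage and
extends it to Artinian bases. However, it invokes \cite[Theorem A]{CR} at each
step of its induction, and it must still be followed by the second stage to give
Theorem~\ref{thmA}. The map \eqref{eq_map} removes both stages. We take the
cohomology of no thickening, so there is no flatness over Artinian rings to
establish and no limit to pass to. The only prerequisites are the \v{C}ech
complex and the structure of finitely generated $\kk[t]$-modules.

The ingredients themselves are classical. Measuring the jump of cohomology by
$t$-torsion is a standard device (see, e.g., \cite[Section 3]{YU}), and its
numerical counterpart is the principle of consecutive cancellations
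\cite{SBARRA}. Applying a connecting map, dividing by $t^n$ and reducing modulo
$t$ is the usual recipe for a higher Bockstein operator \cite{BROWDER}; for the
first Bockstein operator in local cohomology, see Singh and Walther \cite{SW}. In
general, a higher Bockstein operator is only a map between subquotients. What we
observe is that, for the above choice of $n$, it is a non-zero $R$-linear map
between the whole modules, and that this already proves Theorem~\ref{thmA}.

\medskip

Section~\ref{sect_prelim} fixes the notation and proves two standard facts.
Section~\ref{sect_proof} contains the proof of Theorem~\ref{thmA} and of its
analogue for closed subschemes. In Section~\ref{sect_example}, we compute the map
\eqref{eq_map} in an example.

\section{Preliminaries}
\label{sect_prelim}

This section records what we need about the cohomology of the total space of a
family. We keep the following setup, in which families are defined as in
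\cite[Section 5]{LOCAL}.

\begin{setup}
\label{setup}
Let $\kk$, $R$, $\mm$ and $S$ be as in the introduction, and let $A=\kk[t]$. Let
$\II\subset S$ be a \emph{one-parameter flat family of homogeneous ideals} with
special fiber $I_0$ and general fiber $I_1$. That is, $\II$ is a homogeneous
ideal, $M:=S/\II$ is flat over $A$, and
\[
M/tM=R/I_0,\qquad
M\otimes_A\kk[t,t^{-1}]\cong R/I_1\otimes_\kk\kk[t,t^{-1}],
\]
the latter as graded $\kk[t,t^{-1}]$-algebras. For $i\in\ZZ$, define the graded
$S$-modules
\[
H^i:=\HL^i(M)\qquad\text{and}\qquad K^i:=(0:_{H^i}t).
\]
Local cohomology is computed by the \v{C}ech complex on $x_0,\ldots,x_r$, so it
vanishes unless $0\le i\le r+1$.
\end{setup}

Both parts of the next lemma are well known. We include the proof for
completeness.

\begin{lemma}
\label{lem_standard}
In Setup~\ref{setup}, the following hold for all $i,\nu\in\ZZ$.
\begin{enumerate}
\item[\rm(i)] There is an exact sequence of graded $R$-modules, with maps of
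degree zero,
\[
0\longrightarrow H^i/tH^i\longrightarrow\HL^i(R/I_0)\longrightarrow K^{i+1}
\longrightarrow0.
\]
\item[\rm(ii)] The $A$-module $[H^i]_\nu$ is finitely generated, of rank
$\dim_\kk\big[\HL^i(R/I_1)\big]_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By flatness, $0\to M\xrightarrow{\,t\,}M\to R/I_0\to0$ is exact. Take the
long exact sequence in local cohomology.

(ii) We show by descending induction on $i$ that $[\HL^i(N)]_\nu$ is finitely
generated over $A$ for every finitely generated graded $S$-module $N$. It is zero
for $i>r+1$. In general, choose a graded exact sequence $0\to N'\to F\to N\to0$
with $F$ free of finite rank. In the exact sequence
\[
[\HL^i(F)]_\nu\longrightarrow[\HL^i(N)]_\nu\longrightarrow[\HL^{i+1}(N')]_\nu,
\]
the last term is finitely generated by induction. So is the first, because the
only non-zero local cohomology of $S$ is
$\HL^{r+1}(S)=(x_0\cdots x_r)^{-1}A[x_0^{-1},\ldots,x_r^{-1}]$. Hence so is the
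middle one. Finally, $\kk(t)$ is flat over $A$ and over $\kk$, so tensoring the
\v{C}ech complexes with it gives
$[H^i]_\nu\otimes_A\kk(t)\cong[\HL^i(R/I_1)]_\nu\otimes_\kk\kk(t)$. This
determines the rank.
\end{proof}

\section{Constancy of cohomology in one-parameter flat families}
\label{sect_proof}

In this section, we prove Theorem~\ref{thmA}. The main step is the following
lemma, which involves no cohomology.

\begin{lemma}
\label{lem_key}
Let $H$ be a graded $S$-module whose graded components are finitely generated
over $A$. If $K=(0:_Ht)$ is non-zero, then there is a non-zero $R$-linear map
$K\to H/tH$ of degree zero.
\end{lemma}

\begin{proof}
Choose $\nu$ with $[K]_\nu\ne0$. The $t$-power torsion submodule of $[H]_\nu$ is
finitely generated, so it is killed by some $t^e$, and therefore
$[K]_\nu\cap t^e[H]_\nu=0$. Thus there is a largest $n\ge0$ with
$K\subseteq t^nH$. By maximality, the natural map $K\to t^nH/t^{n+1}H$ is
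non-zero.

For $0\le j<n$, multiplication by $t$ maps $t^jH$ onto $t^{j+1}H$, and the
preimage of $t^{j+2}H$ is $t^{j+1}H+K=t^{j+1}H$. Hence it induces $R$-linear
isomorphisms of degree zero
\[
H/tH\;\cong\;tH/t^2H\;\cong\;\cdots\;\cong\;t^nH/t^{n+1}H.
\]
The composition $K\to t^nH/t^{n+1}H\cong H/tH$ is the required map.
\end{proof}

We can now prove the criterion. The argument treats one cohomological degree at a
time, so it gives slightly more than Theorem~\ref{thmA}, which is part (ii) below.

\begin{theorem}
\label{thm_main}
In Setup~\ref{setup}, consider for each $j\ge0$ the condition
\begin{equation*}
\tag{$\ast_j$}
\Big[\Hom_R\big(\HL^{j-1}(R/I_0),\,\HL^{j}(R/I_0)\big)\Big]_0=0.
\end{equation*}
\begin{enumerate}
\item[\rm(i)] If $(\ast_i)$ and $(\ast_{i+1})$ hold, then
$\dim_\kk\big[\HL^i(R/I_0)\big]_\nu=\dim_\kk\big[\HL^i(R/I_1)\big]_\nu$ for all
$\nu\in\ZZ$.
\item[\rm(ii)] If $(\ast_j)$ holds for all $1\le j\le r$, then $\II$ has constant
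cohomology.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose that $K^j\neq0$. Lemmas~\ref{lem_standard} and~\ref{lem_key} give
$R$-linear maps of degree zero
\[
\HL^{j-1}(R/I_0)\;\twoheadrightarrow\;K^j\;\xrightarrow{\;\neq0\;}\;H^j/tH^j
\;\hookrightarrow\;\HL^j(R/I_0).
\]
Their composition is non-zero, so $(\ast_j)$ fails. The hypothesis therefore
forces $K^i=K^{i+1}=0$.

By Lemma~\ref{lem_standard}(ii), we may write $[H^i]_\nu\cong A^a\oplus T$, where
$a=\dim_\kk[\HL^i(R/I_1)]_\nu$ and the $A$-module $T$ has finite dimension over
$\kk$. Since $K^i=0$, multiplication by $t$ on $T$ is injective, hence bijective.
Since $K^{i+1}=0$, Lemma~\ref{lem_standard}(i) gives
\[
\big[\HL^i(R/I_0)\big]_\nu\;\cong\;[H^i]_\nu/t[H^i]_\nu\;\cong\;\kk^a.
\]

(ii) By part (i), it suffices to see that $(\ast_j)$ is automatic for $j=0$ and
for $j>r$. For $j=0$, the module $\HL^{j-1}(R/I_0)$ is zero. For $j>r$, the
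module $\HL^j(R/I_0)$ is zero by dimension, unless $j=r+1$ and $I_0=0$. In that
case $\HL^{j-1}(R/I_0)=\HL^r(R)=0$.
\end{proof}

The same argument recovers the version for closed subschemes
\cite[Theorem 5.5]{LOCAL}. For a closed subscheme $Z$ of a projective space,
write $\HH^i_*(\OO_Z):=\bigoplus_{\nu\in\ZZ}\HH^i(Z,\OO_Z(\nu))$.

\begin{theorem}
\label{thm_schemes}
Let $\mathcal{Z}\subset\PP^r_A$ be a closed subscheme, flat over $A$, with fiber
$Z_0$ at $t=0$. Suppose that over $\kk[t,t^{-1}]$ it is isomorphic, compatibly
with $\OO(1)$, to the constant family with fiber $Z_1\subset\PP^r_\kk$. If
\[
\Big[\Hom_R\big(\HH_*^{j-1}(\OO_{Z_0}),\,\HH_*^{j}(\OO_{Z_0})\big)\Big]_0=0
\quad\text{for all }1\le j\le r-1,
\]
then $\HH^i_*(\OO_{Z_0})$ and $\HH^i_*(\OO_{Z_1})$ have the same Hilbert function
for every $i\ge0$.
\end{theorem}

\begin{proof}
If $Z_0=\PP^r_\kk$, then $Z_1=\PP^r_\kk$ as well, since the two have the same
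Hilbert polynomial. Otherwise $\HH^j_*(\OO_{Z_0})=0$ for $j\ge r$, and the
displayed vanishing holds for every $j\ge0$.

Set $H^i:=\HH^i_*(\OO_{\mathcal{Z}})$ and $K^i:=(0:_{H^i}t)$. Then
Lemma~\ref{lem_standard} holds with $\HH^i_*(\OO_{Z_0})$ and $\HH^i_*(\OO_{Z_1})$
in place of $\HL^i(R/I_0)$ and $\HL^i(R/I_1)$. Indeed, part (i) comes from the
exact sequence
$0\to\OO_{\mathcal{Z}}\xrightarrow{\,t\,}\OO_{\mathcal{Z}}\to\OO_{Z_0}\to0$. Part
(ii) holds because the cohomology of a coherent sheaf on $\PP^r_A$ is finitely
generated over $A$ and commutes with flat base change
\cite[Theorem III.5.2, Proposition III.9.3]{HARTSHORNE}. The proof of
Theorem~\ref{thm_main}(i) uses only Lemmas~\ref{lem_standard} and~\ref{lem_key},
so it applies unchanged.
\end{proof}

\section{An example}
\label{sect_example}

We close with a family whose cohomology jumps. It shows that the integer $n$ in
\eqref{eq_map} can take any value.

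\begin{example}
Let $R=\kk[x,y,z]$, fix $e\ge1$, and put
\[
\II=(yz-t^ex^2,\;xy,\;y^2,\;x^3)\subset S,\qquad M=S/\II.
\]
As an $A$-module, $M$ is generated by $y$ and the monomials $x^az^b$ with
$0\le a\le2$ and $b\ge0$. These elements are linearly independent over $A$ in
$M_z=A[x,z,z^{-1}]/(x^3)$, where $y=t^ex^2z^{-1}$. So $M$ is free over $A$ and
embeds in $M_z$. The special fiber is $I_0=(yz,xy,y^2,x^3)$. Over
$\kk[t,t^{-1}]$, the substitution $y\mapsto t^ey$ identifies the general fiber as
$I_1=(yz-x^2,xy,y^2,x^3)$.

Since $x$ and $y$ are nilpotent in $M$, the \v{C}ech complex reduces to
$0\to M\to M_z\to0$. Thus $H^0=0$ and $H^1=M_z/M$. The class $u$ of $x^2z^{-1}$
generates $[H^1]_1\cong A/(t^e)$, and all other components of $H^1$ are free.
Hence $K^1=\kk\cdot t^{e-1}u$ and $n=e-1$. By Lemma~\ref{lem_standard}, we have
$\HL^0(R/I_1)=0$, whereas $\HL^0(R/I_0)\cong K^1$ is spanned by $y$. The map
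\eqref{eq_map} is
\[
\HL^0(R/I_0)\longrightarrow\HL^1(R/I_0),\qquad
y\;\longmapsto\;t^{e-1}u\;\longmapsto\;\big[x^2z^{-1}\big]\neq0.
\]
For $e\ge2$, the family is constant modulo $t^2$ and the natural map
$K^1\to H^1/tH^1$ is zero. The jump is detected only after the division by $t^n$
in Lemma~\ref{lem_key}.
\end{example}

\begin{thebibliography}{9}

\bibitem{BROWDER}
W.~Browder, \emph{Torsion in $H$-spaces}, Ann. of Math. (2) \textbf{74} (1961),
24--51.

\bibitem{CR}
Y.~Cid-Ruiz, \emph{Fiber-full modules and a local freeness criterion for local
cohomology modules}, arXiv:2106.07777.

\bibitem{LOCAL}
Y.~Cid-Ruiz and R.~Ramkumar, \emph{A local study of the fiber-full scheme},
arXiv:2202.06652.

\bibitem{CV}
A.~Conca and M.~Varbaro, \emph{Square-free Gr\"obner degenerations}, Invent.
Math. \textbf{221} (2020), 713--730.

\bibitem{HARTSHORNE}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52,
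Springer, 1977.

\bibitem{SBARRA}
E.~Sbarra and F.~Strazzanti, \emph{A rigidity property of local cohomology
modules}, arXiv:1511.02755.

\bibitem{SW}
A.~K.~Singh and U.~Walther, \emph{Bockstein homomorphisms in local cohomology},
J. Reine Angew. Math. \textbf{655} (2011), 147--164.

\bibitem{YU}
H.~Yu, \emph{$N$-fiber-full modules}, arXiv:2103.02918.

\end{thebibliography}

\end{document}
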